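\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\uC{\underline{\mathbb C}}
\def\co{\colon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Rigidity and non-rigidity of generalized Bott towers]
{Cohomological rigidity and non-rigidity of generalized Bott towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong cohomological rigidity for Bott towers of any height over a
generalized Bott manifold. For generalized Bott manifolds themselves, we show
that strong cohomological rigidity holds in complex dimension $d$ if and only if
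$d\le 7$. In every complex dimension $d\ge 9$ we construct generalized Bott
manifolds which have isomorphic cohomology rings and are not homotopy equivalent.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \emph{generalized Bott tower} of height $m$ over a closed connected smooth
manifold $B$ is a sequence of fiber bundles
\begin{equation}\label{eq:tower}
 M=M_m\longrightarrow M_{m-1}\longrightarrow\cdots\longrightarrow
 M_1\longrightarrow M_0=B,
\end{equation}
where $M_i=P(E_i)$ and $E_i$ is a Whitney sum of $r_i\ge2$ complex line bundles
over $M_{i-1}$. If every $r_i$ is $2$, we speak of a \emph{Bott tower} over $B$.
When $B$ is a point, $M$ is a projective toric manifold, called a
\emph{generalized Bott manifold} or a \emph{Bott manifold}, respectively.

Ishida \cite{Ishida2021} proved that for Bott towers of height $2$ over a Bott
manifold $B$, every $H^*(B)$-algebra isomorphism of cohomology rings comes from
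a bundle isomorphism. With the help of this theorem, Choi, Hwang and Jang
\cite{CHJ} proved that every cohomology ring isomorphism between Bott manifolds
comes from a diffeomorphism. We ask how far the height, the base and the fibers
can be generalized. Our first theorem settles the height and the base.
Write $L_u$ for the line bundle with first Chern class $u$.

\begin{theo}\label{theo:relative}
Let $B$ be a closed connected smooth manifold with torsion-free cohomology.
The following are equivalent, and they hold for every generalized Bott manifold $B$.
\begin{enumerate}
\item If $u,v\in H^2(B)$ and $uv=0$, then $L_u\oplus L_v$ has a nowhere zero section.
\item For any Bott towers $M$, $M'$ over $B$, of arbitrary height, and any
isomorphism $\varphi\co H^*(M)\to H^*(M')$ of $H^*(B)$-algebras, there is a
bundle isomorphism $f\co M'\to M$ over $B$ with $f^*=\varphi$.
\end{enumerate}
\end{theo}

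Once fibers of higher dimension are allowed, rigidity breaks down. The following
is our main result.

\begin{theo}\label{theo:main}
Let $d$ be a positive integer.
\begin{enumerate}
\item If $d\le7$, every graded ring isomorphism between the cohomology rings of
generalized Bott manifolds of complex dimension $d$ is induced by a diffeomorphism.
\item If $d\ge8$, there is a generalized Bott manifold of complex dimension $d$
whose cohomology ring has an automorphism that is induced by no continuous map.
\item If $d\ge9$, there are two generalized Bott manifolds of complex dimension
$d$ which have isomorphic cohomology rings and are not homotopy equivalent.
\end{enumerate}
\end{theo}

Part (3) answers the \emph{cohomological rigidity problem for generalized Bott
manifolds} in the negative. The problem asks whether these manifolds are
determined up to diffeomorphism by their cohomology rings; it goes back to
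\cite{CMS2010} and is recorded as open in \cite{HT}. The answer is affirmative
for Bott manifolds \cite{CHJ}, for towers of height $2$ \cite{CMS2010}, and for
certain towers without $\C P^1$-fibers, including the Fano ones \cite{HT}.
In height $2$ every isomorphism is induced by a diffeomorphism \cite{CP2017};
we shall see that this stronger statement already fails in height $3$.
Fu, Gong, Ivanov and Li \cite{FGIL} recently disproved cohomological rigidity for
toric manifolds in general. They use $\C P^1$-bundles over a base which violates
condition (1) of Theorem \ref{theo:relative}, and by that theorem no generalized
Bott manifold can serve as such a base. We borrow from them the idea of
distinguishing homotopy types by nowhere zero sections of sums of line bundles.
We do not decide whether the cohomology ring determines the diffeomorphism type
in the one remaining dimension $d=8$; see Remark \ref{rema:eight}.

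Our examples cannot be detected by Pontryagin classes, because of the following
theorem. It was proved for Bott manifolds in \cite{CMM2015}.

\begin{theo}\label{theo:pontryagin}
Every graded ring isomorphism between the cohomology rings of generalized Bott
manifolds preserves the Pontryagin classes.
\end{theo}

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation and
compares sums of line bundles with equal Chern classes. Section
\ref{sec:elementary} introduces four kinds of elementary isomorphisms, and
Section \ref{sec:decomposition} shows that they generate all isomorphisms; this
gives Theorem \ref{theo:pontryagin}. In Section \ref{sec:realizing} we realize
them by bundle isomorphisms and obtain Theorems \ref{theo:relative} and
\ref{theo:main} (1). In Section \ref{sec:nonrigidity} a mod $2$ index shows that
the fourth kind, the \emph{flip}, is not always realizable, and we deduce the rest
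of Theorem \ref{theo:main}. The theorems of \cite{Ishida2021} and \cite{CHJ} are
not used in the proofs.

Cohomology has integer coefficients unless otherwise indicated, and algebra
isomorphisms are graded. The dimension of a generalized Bott manifold means its
complex dimension.

\section{Preliminaries}\label{sec:prelim}

From now on $B$ is closed and connected and has torsion-free cohomology. The same
is then true of every tower over $B$. We regard integral cohomology as a subring
of rational cohomology, and we usually omit pull-backs from the notation.

A bundle $E=L_{u_1}\oplus\dots\oplus L_{u_r}$ over $B$ is called \emph{split},
with \emph{weights} $u_j$. Let $P(E)$ be the bundle of lines in $E$, and let $x$
be the first Chern class of the dual of the tautological line bundle. The
inclusion $L_{-x}\subset E$ gives a nowhere zero section of $E\otimes L_x$, and
\[
 H^*(P(E))=H^*(B)[x]\Big/\prod_j(x+u_j).
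\]
The vertical tangent bundle of $P(E)$ is stably isomorphic to $E\otimes L_x$.
We define the \emph{centered weights}, the \emph{centered class} and the
\emph{centered polynomial} by
\[
 \bar u_j=u_j-\frac{c_1(E)}r,\qquad X=x+\frac{c_1(E)}r,\qquad
 F_E(T)=\prod_j(T+\bar u_j).
\]
Then $F_E(X)=0$, and $F_E$ has no term in $T^{r-1}$. Tensoring $E$ with a line
bundle changes none of $P(E)$, $X$, $F_E$. Conjugating $E$ preserves the smooth
bundle $P(E)$ and replaces $X$ by $-X$ and $F_E(T)$ by $(-1)^rF_E(-T)$.
If $r=2$, we call $\delta=u_1-u_2$ the \emph{gap} of $E$. It is defined up to
sign, $P(E)=P(\uC\oplus L_\delta)$, and
\begin{equation}\label{eq:gap}
 4X^2=\delta^2,\qquad 2X\equiv\delta \pmod 2 .
\end{equation}

For the tower \eqref{eq:tower} we write $x_i,X_i,F_i$ for the data of the $i$-th
stage, and $\delta_i$ for its gap if $r_i=2$. We put $A_i=H^*(M_i)$, $A=A_m$ and
$R=A_0$. A superscript denotes the degree and a subscript $\Q$ denotes
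tensoring with $\Q$. The powers $x_i^k$ with $0\le k<r_i$ form a basis of $A_i$ over
$A_{i-1}$, and rationally so do the powers $X_i^k$.

For Bott manifolds the next lemma is Ishida's theorem
\cite[Theorem 3.1]{Ishida2012}. Our proof follows the same lines; compare also
the description of zero products in \cite{CM2012}.

\begin{lemm}\label{lemm:ranktwo}
Suppose that $B$ satisfies condition \textup{(1)} of Theorem \ref{theo:relative}.
Then split bundles of rank $2$ over $B$ with equal Chern classes are isomorphic,
and every generalized Bott tower over $B$ satisfies condition \textup{(1)}.
\end{lemm}

\begin{proof}
After tensoring with a line bundle, the two bundles are $L_u\oplus L_v$ and
$\uC\oplus L_{u+v}$ with $uv=0$. A nowhere zero section of the former gives the
required isomorphism.

For the second assertion it suffices to treat $P(E)$ with $E$ split over $B$.
Let $u=ax+u_0$ and $v=bx+v_0$ satisfy $uv=0$, where $u_0,v_0\in H^2(B)$. We can
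take powers and conjugates of the components of a section. So we may assume that
$u,v$ are nonzero and primitive, and we may change their signs. If $a=b=0$, we
pull back a section from $B$. Otherwise, comparing coefficients in $uv=0$ shows
that $ab\ne0$ and that $E$ has rank $2$. Take $E=\uC\oplus L_\delta$, so that
$x^2=-\delta x$. Then
\[
 av_0+bu_0=ab\,\delta,\qquad u_0v_0=0 .
\]
Hence $a/\gcd(a,b)$ divides $u$ and $b/\gcd(a,b)$ divides $v$. By primitivity we
may assume $a=b>0$, and then $u_0+v_0=a\delta$. Choose nowhere zero sections
$(\sigma_1,\sigma_2)$ of $L_x\oplus L_{x+\delta}$ and $(\tau_1,\tau_2)$ of
$L_{u_0}\oplus L_{v_0}$, and identify $L_{v_0}$ with
$L_\delta^{\otimes a}\otimes\overline{L}_{u_0}$ using Hermitian metrics. Then
\[
 (\sigma_1^a\tau_1+\sigma_2^a\bar\tau_2,\ \sigma_1^a\tau_2-\sigma_2^a\bar\tau_1)
\]
is a section of $L_u\oplus L_v$ of squared norm
$(|\sigma_1|^{2a}+|\sigma_2|^{2a})(|\tau_1|^2+|\tau_2|^2)>0$.
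\end{proof}

In rank $3$ we use the action of $\pi_{10}(BU(3))$ on bundles over a
$10$-manifold, which was studied for $\C P^5$ in \cite{Opie}.

\begin{lemm}\label{lemm:higherrank}
Let $B$ be a generalized Bott manifold of dimension $n$, and let $E,E'$ be split
bundles of rank $r$ over $B$ with equal Chern classes. Then $E\cong E'$ if $r=2$,
if $n\le r$, or if $r=3$ and $n\le5$. In particular $E\cong E'$ if $\dim P(E)\le7$.
\end{lemm}

\begin{proof}
The case $r=2$ follows from Lemma \ref{lemm:ranktwo}. The manifold $B$ has a cell
structure with only even cells. So $E$ and $E'$ are stably isomorphic, and hence
isomorphic over the $2r$-skeleton. This settles the case $n\le r$.

Let $r=3$. We have $\pi_7(SU(3))=0$ and $\pi_9(SU(3))=\Z/3$ by \cite{MT}. The first
equality shows that $E\cong E'$ over the $8$-skeleton, so we may assume $n=5$.
Then $E'\cong E\#\beta$ for some $\beta\in\pi_{10}(BU(3))=\Z/3$, where $\#$ denotes
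the action defined by the pinch map $B\to B\vee S^{10}$. Since $\pi_9(S^5)=\Z/2$,
the class $\beta$ comes from $BSU(2)$. Complex conjugation is an inner
automorphism of $SU(2)$, so $\overline{E'}\cong\overline E\#\beta$.

On the other hand, complex conjugation of the toric manifold $B$ is a
diffeomorphism $\sigma$ which acts on $H^2(B)$ by $-1$, and thus has degree
$(-1)^5=-1$. As $E$ and $E'$ are split,
\[
 \overline{E'}\cong\sigma^*E'\cong(\sigma^*E)\#(-\beta)\cong\overline E\#(-\beta).
\]
Therefore $2\beta$ stabilizes the class of $\overline E$. So does $\beta=-2\beta$,
and $\overline{E'}\cong\overline E$.
\end{proof}

\section{Elementary isomorphisms}\label{sec:elementary}

Suppose we are given an $R$-algebra isomorphism $\psi$ from $A_k$ to the
cohomology of another tower of height $k$ over $B$. We can complete that tower to
height $m$ and extend $\psi$ to $A$, by successively applying $\psi$ to the
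weights of $E_{k+1},\dots,E_m$. If $\psi$ is induced by a bundle isomorphism,
then so is its extension, by pulling back. An \emph{elementary isomorphism} is
the extension of one of the following.

\begin{enumerate}
\item[(E1)] Tensor $E_k$ with a line bundle, or conjugate it.
\item[(E2)] If the weights of $E_{k+1}$ lie in $A_{k-1}$, exchange the two factors
of the fiber product $M_{k+1}\to M_{k-1}$.
\item[(E3)] Replace $E_k$ by a split bundle with the same rank and Chern classes,
and send $x_k$ to the corresponding class.
\item[(E4)] Suppose that $F_k$ is an even polynomial, that $r_{k+1}=2$, and that
$\delta_{k+1}=\pm\varepsilon X_k$ with $\varepsilon\in\{1,2\}$. Put $X=X_k$ and
$X^\dagger=(2/\varepsilon)X_{k+1}$. The \emph{flip} is the automorphism of
$A_{k+1}$ over $A_{k-1}$ which exchanges $X$ and $X^\dagger$.
\end{enumerate}

The flip is well defined. Indeed,
\[
 (A_{k+1})_\Q=(A_{k-1})_\Q[X,X^\dagger]/(F_k(X),\,(X^\dagger)^2-X^2),
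\]
and the ideal is symmetric because $F_k$ is even. Moreover $A_{k+1}$ is generated
over $A_{k-1}$ by $x_k$ and $w=(\varepsilon/2)(X^\dagger-X)$, and the flip sends
these to $x_k+(2/\varepsilon)w$ and $-w$.

The inverse of an elementary isomorphism is elementary. Those of types (E1) and
(E2) are induced by bundle isomorphisms. For Bott manifolds, (E1)--(E3) contain
the switching and twisting operations of \cite{CHJ}.

\begin{lemm}\label{lemm:replace}
Let $E'$ be a split bundle of rank $r_k$ over $M_{k-1}$ such that $F_{E'}=F_k$ and
$X_k-c_1(E')/r_k$ is integral. Then \textup{(E1)} and \textup{(E3)} replace $E_k$
by $E'$ without changing the centered classes. In particular, a gap $\delta_k$
can be replaced by any $\delta\in A_{k-1}^2$ with $\delta^2=\delta_k^2$ and
$\delta\equiv\delta_k\pmod2$.
\end{lemm}

\begin{proof}
Write $X_k-c_1(E')/r_k=x_k-w$ with $w\in A_{k-1}^2$. Then $E_k\otimes L_w$ and $E'$
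have the same first Chern class and the same centered polynomial, hence the same
Chern classes. The last assertion follows from \eqref{eq:gap}.
\end{proof}

\begin{lemm}\label{lemm:invariants}
An elementary isomorphism preserves the total Pontryagin class, and it sends each
centered class to a rational multiple of a centered class.
\end{lemm}

\begin{proof}
The second assertion is clear. For the first, note that
\[
 p(M)=p(B)\prod_iF_i(X_i+\sqrt{-1})\,F_i(X_i-\sqrt{-1}).
\]
This is unchanged by (E1)--(E3). In (E4) the $k$-th factor is a polynomial in
$X^2$ over $(A_{k-1})_\Q$, and the next factor is $1+\varepsilon^2X^2$. The flip
fixes both.
\end{proof}

\section{Algebra isomorphisms of generalized Bott towers}\label{sec:decomposition}

\begin{theo}\label{theo:decomposition}
Every $H^*(B)$-algebra isomorphism between the cohomology rings of two generalized
Bott towers over $B$ is a composition of elementary isomorphisms.
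\end{theo}

For generalized Bott manifolds without $\C P^1$-fibers there are no flips, and
the triangular form of isomorphisms was obtained in \cite[Lemma 3.6]{HT}. The use
of centered classes for Bott manifolds goes back to \cite{CMM2015}.

We use the given isomorphism to identify the two cohomology rings with one
algebra $A$, and mark the data of the second tower by primes. The towers have the
same height $m$, the rank of $A^2/R^2$. We view an elementary isomorphism as a
change of one of the two presentations of $A$. Put
\[
 E=E_1',\qquad s=r_1',\qquad y=x_1',\qquad Y=X_1',\qquad G=F_1' .
\]
It suffices to arrange that
\begin{equation}\label{eq:goal}
 Y=\pm X_j\quad\text{and}\quad r_j=s\quad\text{for some }j .
\end{equation}
Indeed, after (E1) the sign is $+$. Then $F_j=G$, because both polynomials are
monic of degree $s$ and annihilate $X_j$. By Lemma \ref{lemm:replace} we can
replace $E_j$ by the pull-back of $E$, and by (E2) we can move this stage to the
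bottom. Now the isomorphism is the identity on $H^*(P(E))$, and induction on $m$
applies over the base $P(E)$.

We make three observations. Whenever $r_l=2$, we normalize $E_l$ to
$\uC\oplus L_{\delta_l}$ by (E1).

\smallskip
\noindent\emph{Squares.} If $w\in A_\Q^2$, $w\notin R_\Q$ and $w^2\in R_\Q$, then $w$
is a multiple of some $X_l$ with $r_l=2$. To see this, write $w=\kappa X_l+v$ with
$\kappa\ne0$ and $v\in(A_{l-1})_\Q$. The term $\kappa^2X_l^2$ of $w^2$ forces
$r_l=2$, and then the term $2\kappa vX_l$ forces $v=0$. The same argument works
for any tower of graded $\Q$-algebras given by centered relations.

\smallskip
\noindent\emph{Shortening.} A \emph{chain} is a sequence $j_0<\dots<j_k$ such that,
for $1\le h\le k$, the stage $j_h$ has rank $2$ and its gap is a nonzero multiple
of $X_{j_{h-1}}$. Let $i<l$ be consecutive members of a chain with $r_i=r_l=2$, and
write $\delta_l=\nu X_i$. The coefficient of $x_i$ shows that $\nu\in\Z$.
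If $\nu$ is even, then by \eqref{eq:gap} and Lemma \ref{lemm:replace} we may replace
$\delta_l$ by $(\nu/2)\delta_i$. This removes $i$ from the chain and changes no
centered class. If $\nu$ is odd, then $X_i$ is integral, $\delta_i$ is divisible by
$2$, and $\delta_l$ is not. Consequently a chain can be shortened until it has at
most two stages of rank $2$, and if it has two, then $\nu$ is odd and $X_i$ is
integral.

\smallskip
\noindent\emph{Flipping.} Suppose that $F_i$ is even, $r_l=2$ and
$\delta_l=\pm\varepsilon X_i$ with $\varepsilon\in\{1,2\}$. We can move stage $l$ to
position $i+1$ by (E2) and then apply (E4). This keeps $E_i$ and makes
$(2/\varepsilon)X_l$ the new centered class of stage $i$.

\begin{lemm}\label{lemm:stwo}
If $s=2$, then \eqref{eq:goal} can be arranged.
\end{lemm}

\begin{proof}
Let $W\in A_\Q^2$ satisfy $W^2\in R_\Q$, and suppose that its image $[W]$ in
$(A^2/R^2)_\Q$ is a primitive integral vector. Repeated use of the observation on
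squares gives a chain of stages of rank $2$, with first gap in $R^2$, such that
$W$ is a multiple of the last centered class. After shortening, primitivity
leaves two cases.
\begin{enumerate}
\item[(a)] $W=\pm X_l$ with $\delta_l\in R^2$. Here $[X_l]=[x_l]$.
\item[(b)] $W=\pm2X_l=\pm(2x_l+\nu X_i)$, where $\delta_l=\nu X_i$, $\nu$ is odd,
$X_i$ is integral and $\delta_i\in R^2$. Here $W$ is integral,
$[W]\equiv[X_i]=[x_i]\pmod2$ and $W^2=\nu^2X_i^2$.
\end{enumerate}
Apply this to $W=Y$. In case (a) we are done. In case (b) put $Z=X_i$, so that
$[Z]\equiv[x_1']\pmod2$ and $Y^2=\nu^2Z^2$. Now apply the same dichotomy to $W=Z$
in the second tower; this does not change $Y$. The classes $[x_h']$ are distinct
modulo $2$. So case (a) would give $Z=\pm Y$, which is false. Hence case (b)
holds, and its lower stage is the first one. This gives
\[
 Z^2=\nu'^2Y^2=\nu'^2\nu^2Z^2
\]
for an odd integer $\nu'$. Thus $\nu=\pm1$ or $Z^2=0$. If $Z^2=0$, Lemma
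\ref{lemm:replace} lets us replace $\delta_l=\nu Z$ by $Z$. In either case
$\delta_l=\pm X_i$, and flipping makes $2X_l=\pm Y$ the centered class of stage $i$.
\end{proof}

From here on let $s\ge3$. The count of real roots in the next proof is similar to
the one in \cite[Lemma 3.4]{HT}.

\begin{lemm}\label{lemm:chain}
There are a chain $j=j_0<\dots<j_k$ and $\lambda\in\Q^\times$ such that $r_j=s$,
$Y\in\Q X_{j_k}$ and
\[
 Y^2=\lambda^2X_j^2,\qquad G(\lambda T)=\lambda^sF_j(T).
\]
If $k\ge1$, then $G$ is even.
\end{lemm}

\begin{proof}
Let $P$ be the polynomial ring $R_\Q[X_1,\dots,X_m]$, and let $I$ be the kernel of
$P\to A_\Q$. It is generated by the $F_i(X_i)$, each written as a product of linear
forms. It is also generated by the corresponding $m$ elements of the second
tower, the first of which is $G(Y)$. Write $G(Y)=\sum h_iF_i(X_i)$ with homogeneous
$h_i$. Some $h_j$ is a nonzero constant $c$. Otherwise, by Nakayama's lemma, the
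image of $I$ in $P/R^{>0}P=\Q[X_1,\dots,X_m]$ would be generated by $m-1$
homogeneous elements, which is impossible for a proper ideal of finite
codimension. In particular $r_j=s$.

Let $S$ be the quotient of $P$ by the $F_i(X_i)$ with $i\neq j$, and put
$C=(A_{j-1})_\Q$. Then $S$ is a tower of free extensions of the polynomial ring
$C[X_j]$, and it agrees with $A_\Q$ in degree $2$. Consider an element $W\in S^2$
with
\begin{equation}\label{eq:W}
 G(W)=cF_j(X_j)\quad\text{in }S,
\end{equation}
for instance $W=Y$. If $W\in C[X_j]$, the coefficients of $X_j^s$ and $X_j^{s-1}$
show that $W=\lambda X_j$ with $\lambda^s=c$, and then $G(\lambda T)=\lambda^sF_j(T)$.

Suppose that $W\notin C[X_j]$. Put $D=S/C^{>0}S$ and $D_1=D/(X_j-1)$. The algebra
$D_1$ is finite-dimensional. Every homomorphism $D_1\to\C$ has rational values,
because each relation is a product of linear forms $X_i+(\text{earlier terms})$.
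So the minimal polynomial of $W$ in $D_1$ has only rational roots. By
\eqref{eq:W} it divides $T^s-c$, whose roots are simple. It therefore divides
$T^2-\mu^2$ for some $\mu\in\Q^\times$. Since $D$ is a free graded $\Q[X_j]$-module,
it follows that
\[
 W^2=\mu^2X_j^2\quad\text{in }D .
\]
By the observation on squares, applied over $\Q[X_j]$, we have $W=\kappa X_l+v$ in
$S$, where $l>j$, $r_l=2$, $\kappa\neq0$ and $v\in C^2$.

Put $W_1=\kappa\delta_l/2$, so that $(\kappa X_l)^2=W_1^2$, and write
$G(T+v)=G_0(T^2)+TG_1(T^2)$ with coefficients in $C$. The coefficient of $X_l$ in
\eqref{eq:W} gives $G_1(W_1^2)=0$. The powers of $W_1^2$ map to the linearly
independent elements $(\mu X_j)^{2h}$ of $D$. As $S$ is free over the connected
graded algebra $C$, they are linearly independent over $C$. Hence $G_1=0$.
So $s$ is even, and the coefficient $sv$ of $T^{s-1}$ in $G(T+v)$ vanishes.

Thus $v=0$, $G$ is even, and $W_1$ again satisfies \eqref{eq:W}. Moreover
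$W_1^2=W^2$, and $W_1$ involves only stages below $l$. Iterating from $W=Y$
produces the chain.
\end{proof}

\begin{lemm}\label{lemm:lambda}
In Lemma \ref{lemm:chain} we have $\lambda=\pm1$.
\end{lemm}

\begin{proof}
We work in the torsion-free ring $\bar A=A/R^{>0}A$, where $Y=y$ and $G=T^s$.
Then $F_j=T^s$ as well. With $\omega=c_1(E_j)/s$, this says that
$c(E_j)=(1+\omega)^s$. So the classes $\binom sh\omega^h$ are integral, and so are
the power sums $s\omega^h$ of the weights. In $y^2=\lambda^2(x_j+\omega)^2$ the
coefficient of $x_j^2$ shows that $\lambda\in\Z$.

Let $e$ be the largest even integer less than $s$. Then
\[
 sy^e=\lambda^e\cdot s(x_j+\omega)^e\in\lambda^e\bar A .
\]
Since $y^e$ belongs to a $\Z$-basis of $\bar A$, the integer $\lambda^e$ divides $s$.
If $|\lambda|\ge2$, then $2^e\le s\le e+2$, so $s=4$ and $\lambda=\pm2$. In that case
$4\omega$, $4\omega^2$ and $6\omega^2$ are integral, and
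$y^2=4x_j^2+8\omega x_j+4\omega^2$ is divisible by $2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:decomposition}]
By Lemma \ref{lemm:stwo} we may assume $s\ge3$. We take the chain of Lemma
\ref{lemm:chain}, so that $Y^2=X_j^2\neq0$ by Lemma \ref{lemm:lambda}. If $k=0$, then
\eqref{eq:goal} holds. Otherwise $F_j=G$ is even, and after shortening $k$ is $1$
or $2$. Put $l=j_1$ and write $\delta_l=\varepsilon X_j$, where $\varepsilon\in\Z$.
Since $Y-y\in R_\Q$, the coefficients of $x_1,\dots,x_m$ in $Y$ are integers.

Let $k=2$ and $l'=j_2$. Then $\delta_{l'}=\nu X_l$ with $\nu$ odd, and $\varepsilon$
is even because $\delta_l$ is divisible by $2$. Write
$Y=\kappa X_{l'}=\kappa(x_{l'}+\nu X_l/2)$. The coefficients of $x_{l'}$ and $x_l$
show that $\kappa$ is an even integer, and $Y^2=X_j^2$ gives
$|\kappa\nu\varepsilon|=4$. Hence $|\nu|=1$ and $|\kappa|=2$. Flipping the stages
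$l$ and $l'$ makes $\pm Y$ the centered class of stage $l$, which reduces us to $k=1$.

Let $k=1$. From $Y^2=X_j^2$ we get $Y=\pm(2/\varepsilon)X_l$, and the coefficient of
$x_l$ shows that $|\varepsilon|\in\{1,2\}$. Flipping the stages $j$ and $l$ gives
\eqref{eq:goal}.
\end{proof}

Theorem \ref{theo:pontryagin} follows from Theorem \ref{theo:decomposition} and
Lemma \ref{lemm:invariants}, with $B$ a point.

\section{Realizing bundle isomorphisms}\label{sec:realizing}

Isomorphisms of type (E3) are handled by Lemmas \ref{lemm:ranktwo} and
\ref{lemm:higherrank}, so it remains to treat flips. Flips over a point were
realized in \cite{CP2017}, and flips with $r_k=2$ over a Bott manifold in
\cite{Ishida2021}. We give a uniform construction using quaternionic structures.

\begin{lemm}\label{lemm:flip}
The flip \textup{(E4)} is induced by a bundle automorphism of $M_{k+1}\to M_{k-1}$
if $r_k=2$, or if $B$ is a generalized Bott manifold and $\dim M_{k+1}\le7$.
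\end{lemm}

\begin{proof}
Write $E=E_k$, $r=r_k$, $x=x_k$ and $\ell=2c_1(E)/r$. The class $\ell$ is integral
because $2X=2x+\ell$ is. If $\varepsilon=1$, then $X$ is integral, and by (E1) we
may assume $\ell=0$.

We first construct a nondegenerate skew form $\Omega\co E\otimes E\to L_\ell$.
If $r=2$, take the determinant. Otherwise $r=6$ and $\dim M_{k-1}\le1$, or $r=4$
and $\dim M_{k-1}\le3$. In the first case $E\cong(\uC\oplus L_\ell)^{\oplus3}$, and we
take a sum of determinants. In the second case put $w_j=u_1+u_j-\ell$ for
$j=2,3,4$, where the $u_j$ are the weights of $E$. The product $w_2w_3w_4$ is the
coefficient of $T$ in $F_E$, which is zero. Over a base of real dimension at most
$6$, the bundle $L_{w_2}\oplus L_{w_3}\oplus L_{w_4}$ thus has a nowhere zero section
$(a_2,a_3,a_4)$. Set $\Omega_{1j}=\bar a_j$, $\Omega_{34}=a_2$, $\Omega_{42}=a_3$ and
$\Omega_{23}=a_4$. The Pfaffian is $\sum|a_j|^2>0$.

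Choose Hermitian metrics compatible with $\Omega$. A unit vector in a fiber of
$L_\ell$ then determines an antilinear isometry $J$ of the corresponding fiber of
$E$ with $J^2=-1$. Another unit vector changes $J$ by a scalar.

Let $\varepsilon=2$. For a line $\xi\in P(E)$, the plane $\Pi(\xi)=\xi\oplus J\xi$ is
well defined. These planes form the bundle $L_{-x}\oplus L_{x+\ell}$, whose gap is
$2X$. Hence
\[
 M_{k+1}=\{(\xi,\xi')\mid\xi'\subset\Pi(\xi)\},\qquad
 X=-c_1(\xi)+\ell/2,\qquad X^\dagger=-c_1(\xi')+\ell/2 .
\]
If $\xi'\subset\Pi(\xi)$, then $\Pi(\xi')=\Pi(\xi)$. So $(\xi,\xi')\mapsto(\xi',\xi)$
is a bundle automorphism, and it induces the flip.

Let $\varepsilon=1$. Then $J$ is globally defined, and $M_{k+1}=P(\uC\oplus\xi)$ over
$P(E)$. The sections $D_0=P(\uC)$ and $D_1=P(\xi)$ are dual to $(X^\dagger-X)/2$ and
$(X^\dagger+X)/2$, respectively. The map $v\mapsto(\C v,[1:v])$ identifies the set of
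nonzero vectors of $E$ with the complement of $D_0\cup D_1$. Choose a smooth
function $\theta$ on $(0,\infty)$ which is $\pi/2$ near $0$ and $0$ near $\infty$, and put
\[
 f(v)=\cos\theta(|v|)\,v+\sin\theta(|v|)\,Jv .
\]
This preserves the norm and is a fiberwise diffeomorphism. It extends by the
identity near $D_1$, and by $(\xi,[1:v])\mapsto(J\xi,[1:Jv])$ near $D_0$. The latter
map reverses the normal orientation of $D_0$. So $f^*$ fixes $X^\dagger+X$ and negates
$X^\dagger-X$, and it is the flip.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:relative}]
Assume (1), and decompose $\varphi$ by Theorem \ref{theo:decomposition}. Elementary
isomorphisms preserve the multiset of ranks, so all towers that occur are Bott
towers over $B$. By Lemmas \ref{lemm:ranktwo} and \ref{lemm:flip}, each factor is
induced by a bundle isomorphism. This proves (2).

Assume (2), and let $uv=0$. There is a bundle isomorphism
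$P(\uC\oplus L_{u+v})\to P(L_u\oplus L_v)$ which pulls $x$ back to $x$. It carries the
section $P(\uC)$ to a line subbundle of $L_u\oplus L_v$ with $c_1=0$. This proves (1).

Finally, a point satisfies (1), and hence so does every generalized Bott manifold,
by Lemma \ref{lemm:ranktwo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} \textup{(1)}]
Apply Theorem \ref{theo:decomposition} over a point. All manifolds that occur have
dimension $d\le7$. By Lemmas \ref{lemm:higherrank} and \ref{lemm:flip}, each
elementary isomorphism is induced by a diffeomorphism.
\end{proof}

\section{Non-rigidity of generalized Bott manifolds}\label{sec:nonrigidity}

In this section $B$ is a generalized Bott manifold of dimension $4$, and $E$ is a
split bundle over $B$ of rank $r$ with weights $u_j$. We assume that
\begin{enumerate}
\item[(i)] $F_E$ is even;
\item[(ii)] $\ell=2c_1(E)/r$ is integral and $\ell\equiv w_2(B)\pmod 2$;
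\item[(iii)] $I(E)=\int_B\hat A(B)\sum_je^{\bar u_j}$ is odd.
\end{enumerate}
By (ii), each $\int_B\hat A(B)e^{\bar u_j}$ is the index of a
$\mathrm{spin}^c$ Dirac operator, and so is an integer. Consider the tower
\[
 M=P(L_{-x}\oplus L_{x+\ell})\longrightarrow P(E)\longrightarrow B,
\]
where $x$ belongs to $P(E)$, and let $x'$ be the corresponding class of the top
stage. The centered classes are $X=x+\ell/2$ and $X'=x'+\ell/2$, and the gap of
the top stage is $2X$. So there is a flip $\varphi$, with $\varepsilon=2$, which fixes
$H^*(B)$ and exchanges $x$ and $x'$.

Let $N\subset M$ be the preimage of the section $P(L_{u_1})\subset P(E)$. It is a
$\C P^1$-bundle over $B$ of real dimension $10$, on which $x=-u_1$ and
$X'^2=\bar u_1^2$. Its vertical tangent bundle is $L_{2X'}$, so $N$ is spin by (ii).
Integration over the fiber gives
\begin{equation}\label{eq:fiber}
 \int_N\hat A(N)\,\beta\,e^{kX'}=\int_B\hat A(B)\,\beta\,
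 \frac{\sinh(k\bar u_1)}{\sinh\bar u_1}\qquad(\beta\in H^*(B;\Q),\ k\in\Z).
\end{equation}

For a complex vector bundle $U$ over $N$ put $\ind U=\int_N\hat A(N)\ch U$.
\emph{The parity of $\ind U$ depends only on the stable class of the underlying
real bundle $U_{\mathbb R}$.} Indeed, it is the mod $2$ index \cite{AS} of
$U_{\mathbb R}$ in $KO^{-10}(\mathrm{pt})=\Z/2$, because the push-forward commutes with
realification and $K^{-10}(\mathrm{pt})\to KO^{-10}(\mathrm{pt})$ is onto. Atiyah and Rees
\cite{AR} used such an index to distinguish bundles with equal Chern classes.

\begin{prop}\label{prop:obstruction}
Under the assumptions \textup{(i)--(iii)} the following hold.
\begin{enumerate}
\item The flip $\varphi$ is not induced by a diffeomorphism of $M$.
\item Let $r=4$. Suppose that $v_1,\dots,v_4\in H^2(B;\Q)$ satisfy
$\prod(T+v_j)=F_E(T)$ and that the classes $X'+v_j$ are integral. Then
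$W=\bigoplus_jL_{X'+v_j}$ has no nowhere zero section over $N$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The tangent bundle of $M$ is stably isomorphic to
\[
 TB\oplus(E\otimes L_x)\oplus L_{x'-x}\oplus L_{x'+x+\ell},
\]
and $TB$ is stably a sum of line bundles. If a diffeomorphism induced $\varphi$, then
$E\otimes L_x$ and $E\otimes L_{x'}$ would be stably isomorphic as real bundles. But on
$N$, formula \eqref{eq:fiber} with $k=0,1$ gives $\ind(E\otimes L_x)=0$ and
$\ind(E\otimes L_{x'})=I(E)$.

(2) Put $L=L_{2X'}$, so that $\det W\cong L^{\otimes2}$. The wedge product is a
nondegenerate symmetric form on $\Lambda^2W\otimes L^{-1}$. It determines a real form
$\Lambda$ of this bundle, uniquely up to isomorphism. If $W=L_0'\oplus W_0$ with $L_0'$
a line bundle, then $L_0'\otimes W_0\otimes L^{-1}$ and $\Lambda^2W_0\otimes L^{-1}$ are
complementary isotropic subbundles. Hence
$\Lambda\cong(L_0'\otimes W_0\otimes L^{-1})_{\mathbb R}$.

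Taking $L_0'=L_{X'+v_1}$, we find that $\Lambda$ underlies
$\bigoplus_{j\ge2}L_{v_1+v_j}$. This bundle is pulled back from $B$, so its index is
$0$ by \eqref{eq:fiber}. If $W$ had a nowhere zero section, we could also take $L_0'$
trivial, and $\Lambda$ would underlie $W_0\otimes L^{-1}$. Since
$\sum e^{v_j}=\sum e^{\bar u_j}$, formula \eqref{eq:fiber} gives
\begin{align*}
 \ind(W_0\otimes L^{-1})
 &=\int_N\hat A(N)\Bigl(e^{-X'}\sum_je^{v_j}-e^{-2X'}\Bigr)\\
 &=-I(E)+2\int_B\hat A(B)\cosh\bar u_1 .
\end{align*}
As $B$ has real dimension $8$, the last integral equals the integer
$\int_B\hat A(B)e^{\bar u_1}$. So this index is odd, a contradiction.
\end{proof}

We give three pairs $(B,E)$ satisfying (i)--(iii). Since $\dim B=4$, condition (i)
means that $r$ is even and $\sum\bar u_j^3=0$.

\begin{exam}
Let $B=(\C P^1)^4$ with standard generators $t_1,\dots,t_4$, and let $E$ have weights
\[
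 0,\quad t_1+t_2+t_3+t_4,\quad -t_1-t_2-t_3,\quad -t_1-t_2-t_4,\quad
 t_1-t_3+t_4,\quad t_2+t_3-t_4 .
\]
Their sum and the sum of their cubes vanish. So $\ell=0$, and $I(E)=1$ because
$\hat A(B)=1$. Thus the theorem of \cite{Ishida2021} becomes false if the lower of
its two fibers is allowed to be $\C P^5$.
\end{exam}

\begin{exam}
Let $B=\C P^4$ with generator $t$, and let
$E=L_{3t}\oplus L_{-t}^{\oplus5}\oplus L_t^{\oplus10}$. Then $\ell=t$, the centered
weights are $5t/2$, $-3t/2$ and $t/2$, and $5^3-5\cdot3^3+10=0$. By the Riemann--Roch
theorem, $I(E)=\chi(\mathcal O)+5\chi(\mathcal O(-4))+10\chi(\mathcal O(-2))=1$. So strong
cohomological rigidity fails for a generalized Bott manifold of height $3$. By
\cite{CP2017} this height is the smallest possible.
\end{exam}

\begin{exam}\label{exam:main}
Let $a,b$ be the standard generators of $H^2(\C P^1\times\C P^1)$. Put
\[
 V=L_{a+b}\oplus L_{-a}\oplus L_{-b},\qquad B=P(V),
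\]
and let $z$ be the first Chern class of $\mathcal O_{P(V)}(1)$. Then $z^3=abz$ and
$c_1(B)=3z+2a+2b$. Let
\[
 E=L_{3z}\oplus L_{-z}\oplus L_{a+2b}\oplus L_{-a-2b}.
\]
Here $\ell=z$, so (ii) holds. The coefficient of $T$ in $F_E$ is
\[
 \prod_{j=2}^4(u_1+u_j-\ell)=z(2z+a+2b)(2z-a-2b)=4z(z^2-ab)=0,
\]
so (i) holds. By the Riemann--Roch theorem, $I(E)=\chi(B,E\otimes L_{-2z-a-b})$. The four
summands have degrees $1,-3,-2,-2$ on the fibers of $P(V)$. The last two have no
direct images. The first has direct image $V^*\otimes\mathcal O(-1,-1)$, and the second
contributes $\det V\otimes\mathcal O(-1,-1)=\mathcal O(-1,-1)$. Therefore
\[
 I(E)=\chi(\mathcal O(-2,-2))+\chi(\mathcal O(0,-1))+\chi(\mathcal O(-1,0))
 +\chi(\mathcal O(-1,-1))=1 .
\]
The resulting manifold $M$ has dimension $8$. From the bottom up, its fibers are
$\C P^1,\C P^1,\C P^2,\C P^3,\C P^1$.
\end{exam}

\begin{proof}[Proof of Theorem \ref{theo:main} \textup{(2)}]
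Take $M$ from Example \ref{exam:main}. The bundle $E\otimes L_x$ has a nowhere zero
section. A self-map of $M\times(\C P^1)^{d-8}$ inducing $\varphi\otimes\mathrm{id}$ would pull
it back to a nowhere zero section of $E\otimes L_{x'}=\bigoplus L_{X'+\bar u_j}$.
Restricting to $N$ contradicts Proposition \ref{prop:obstruction} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} \textup{(3)}]
Over the same manifold $M$ we add one stage which breaks the symmetry:
\[
 K=P(\uC\oplus L_x)\times(\C P^1)^{d-9},\qquad
 K'=P(\uC\oplus L_{x'})\times(\C P^1)^{d-9}.
\]
These are generalized Bott manifolds of dimension $d$, and $\varphi$ extends to an
isomorphism $H^*(K)\to H^*(K')$. Suppose that $h\co K'\to K$ is a homotopy
equivalence, and put $\Phi=h^*$. By Theorem \ref{theo:decomposition} and Lemma
\ref{lemm:invariants}, $\Phi$ sends centered classes to multiples of centered classes.

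The centered classes of square zero are $a$, $b$ and the generators of
$(\C P^1)^{d-9}$. The others are $z,X,X'$, together with one more class $Z$ for $K$ and
$Z'$ for $K'$. We have $X^2=X'^2$ and
\begin{equation}\label{eq:squares}
 4Z^2=x^2=X^2-zX+\tfrac14z^2,\qquad 4Z'^2=x'^2=X^2-zX'+\tfrac14z^2,
\end{equation}
and the classes $z^2,zX,zX',X^2$ are linearly independent. So in each ring $X,X'$ is
the only pair of centered classes with proportional nonzero squares. Moreover
$z^5=0$, whereas $16Z^5=Zx^4\ne0$ because $c_1(E)\neq0$; likewise $Z'^5\ne0$. It
follows that
\[
 \Phi(z)\in\Q z,\qquad\Phi(Z)\in\Q Z',\qquad\Phi(X)\in\Q X\cup\Q X',
\]
and that $\Phi$ preserves the rational cohomology of $B'=B\times(\C P^1)^{d-9}$.
If $\Phi(X)\in\Q X$, then $\Phi(Z)^2$ lies in the span of $z^2,zX,X^2$, contrary to
\eqref{eq:squares}. Since $2X=2x+z$ and $2X'=2x'+z$ are primitive, we conclude that
$\Phi(X)=\pm X'$.

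Put $v_j=\pm\Phi(\bar u_j)\in H^2(B';\Q)$, with the same sign. The bundle
$\bigoplus L_{X'+v_j}$ is $h^*(E\otimes L_x)$ or its conjugate, so it has a nowhere zero
section. In particular $\prod(X'+v_j)=0$. Also $F_E(X')=0$, and by the flip the classes
$1,X',X'^2,X'^3$ are linearly independent over $H^*(B';\Q)$. Hence $\prod(T+v_j)=F_E(T)$.
Finally, embed $N$ in $K'$ by means of the section $P(\uC)$ and a point of
$(\C P^1)^{d-9}$. Restricting the nowhere zero section to $N$ contradicts Proposition
\ref{prop:obstruction} (2).
\end{proof}

\begin{rema}\label{rema:eight}
In dimension $8$, the elementary isomorphisms not covered by Section
\ref{sec:realizing} and Lemma \ref{lemm:higherrank} are of two kinds. A flip of the
top two stages does not change the manifold. The other kind is (E3) at the top
stage, with rank $3$ over a base of dimension $6$ or rank $4$ over a base of
dimension $5$. So cohomological rigidity in dimension $8$ would follow if split
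bundles were determined by their Chern classes in these two cases. We do not know
whether they are.
\end{rema}

\begin{thebibliography}{CMM15}

\bibitem[AR76]{AR}
M.~F. Atiyah and E.~Rees, \emph{Vector bundles on projective $3$-space},
Invent. Math. \textbf{35} (1976), 131--153.

\bibitem[AS71]{AS}
M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators. V},
Ann. of Math. (2) \textbf{93} (1971), 139--149.

\bibitem[CHJ25]{CHJ}
S.~Choi, T.~Hwang and H.~Jang, \emph{Strong cohomological rigidity of Bott
manifolds}, Adv. Math. (2025); arXiv:2202.10920.

\bibitem[CM12]{CM2012}
S.~Choi and M.~Masuda, \emph{Classification of $\Q$-trivial Bott manifolds},
J. Symplectic Geom. \textbf{10} (2012), 447--461.

\bibitem[CMM15]{CMM2015}
S.~Choi, M.~Masuda and S.~Murai, \emph{Invariance of Pontrjagin classes for Bott
manifolds}, Algebr. Geom. Topol. \textbf{15} (2015), 965--986.

\bibitem[CMS10]{CMS2010}
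S.~Choi, M.~Masuda and D.~Y. Suh, \emph{Topological classification of generalized
Bott towers}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1097--1112.

\bibitem[CP17]{CP2017}
S.~Choi and S.~Park, \emph{Strong cohomological rigidity of toric varieties},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{147} (2017); arXiv:1302.0133.

\bibitem[FGIL26]{FGIL}
X.~Fu, T.~Gong, S.~O. Ivanov and Y.~Li, \emph{Cohomological non-rigidity of toric
manifolds}, arXiv:2609.39707.

\bibitem[HT26]{HT}
A.~Higashitani and B.~Tu, \emph{Signed fan equivalence and cohomological rigidity
for certain generalized Bott manifolds}, arXiv:2612.14338.

\bibitem[Ish12]{Ishida2012}
H.~Ishida, \emph{Filtered cohomological rigidity of Bott towers},
Osaka J. Math. \textbf{49} (2012), 515--522.

\bibitem[Ish21]{Ishida2021}
H.~Ishida, \emph{Strong cohomological rigidity of Hirzebruch surface bundles in
Bott towers}, arXiv:2111.07299.

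\bibitem[MT64]{MT}
M.~Mimura and H.~Toda, \emph{Homotopy groups of $SU(3)$, $SU(4)$ and $Sp(2)$},
J. Math. Kyoto Univ. \textbf{3} (1964), 217--250.

\bibitem[Opi23]{Opie}
M.~Opie, \emph{A classification of complex rank $3$ vector bundles on complex
projective $5$-space}, arXiv:2301.04313.

\end{thebibliography}
\end{document}
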